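# Associative coordinates for Jordan algebras containing $H_2(F)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in characteristic 0 the free Jordan algebra containing the symmetric $2\times2$ matrices as a unital subalgebra is special, and we describe it explicitly. Hence every Jordan algebra with such a subalgebra is a quotient of an algebra of hermitian matrices over a filtered associative algebra. A 14-dimensional exceptional example shows that quotients are necessary.

## 1. Introduction

Let $F$ be a field of characteristic $\ne2$. An *$H_2$-algebra* is a Jordan algebra containing $H_2(F)$ with the same identity. A Jordan algebra is *i-special* if it is a quotient of a special one, or equivalently if it satisfies all identities of special algebras.

**Previous results.** Jacobson [J] coordinatized the algebras containing $H_n(F)$ unitally. The coordinates are associative for $n\ge4$ and alternative for $n=3$. For $n=2$ there are classifications under simplicity hypotheses by Osborn [O], McCrimmon–Neher [MN] and Neher–Tocón [NT].

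The best general result I know is that of Laliena, López Solís and Shestakov [LLS], recalled in §2. Its coordinates form another Jordan algebra, with a partial bracket. They are shown to come from an associative algebra when the bracket is everywhere defined or zero. That paper asks whether other $H_2$-algebras exist, and whether every $H_2$-algebra is special.

One related family is understood: Jordan superalgebras of brackets are i-special, but not always special [Sh, MSZ]. Many of their Grassmann envelopes are $H_2$-algebras.

**New results.** Put $\varepsilon(k)=(-1)^{k(k-1)/2}$. Let $(A,*)$ be a unital associative algebra with involution. Call a descending chain of subspaces $(A_k)_{k\in\mathbb Z}$ an *admissible filtration* if
$$1\in A_0,\qquad A_iA_j\subseteq A_{i+j},\qquad a^*-\varepsilon(k)a\in A_{k+1}\quad(a\in A_k).$$
Since $\varepsilon(-2)=\varepsilon(-1)=-1$, the symmetric elements of $A_{-2}$ lie in $A_0$. Therefore
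$$H_2(A_\bullet)=\{\text{hermitian }2\times2\text{ matrices with entries in }A_{-1}\}$$
is closed under squaring, and is a special $H_2$-algebra.

Here is the universal example. Let $X,Y$ be infinite-dimensional vector spaces, with copies $\dot X,\dot Y$. Give $Y,X,\dot X,\dot Y$ the weights $-1,0,1,2$. Let $\hat L$ be the free Lie superalgebra on these spaces, where parity is weight modulo 2 and each bracket adds 2 to the weight.

In $\hat A=U(\hat L)=F\langle X,\dot X,Y,\dot Y\rangle$, let $\hat A_k$ be spanned by the products of Lie monomials of total weight $\ge k$. Declare $X,\dot X$ symmetric and $Y,\dot Y$ skew, and define
$$\sigma:F\langle X,Y\rangle\to\hat A,\qquad x\mapsto x+\dot x,\quad y\mapsto y+\dot y .$$

**Theorem A.** *Let $\operatorname{char}F=0$. The filtration $\sigma^{-1}(\hat A_k)$ is admissible. The free $H_2$-algebra of infinite rank $\dim X=\dim Y$ is the algebra of hermitian $2\times 2$ matrices with entries in $\sigma^{-1}(\hat A_{-1})$.*

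*Consequently the $H_2$-algebras are exactly the nonzero quotients of the algebras $H_2(A_\bullet)$. In particular, every $H_2$-algebra is i-special.*

**Theorem B.** *Let $\operatorname{char}F\ne2$.*

1. *An $H_2$-algebra is special if and only if it is isomorphic to some $H_2(A_\bullet)$.*
2. *There is an exceptional $H_2$-algebra of dimension 14.*

Theorem A is the main result. It supplies associative coordinates with no simplicity or finiteness hypothesis. Theorem B(2) answers both questions of [LLS] mentioned above, since the two known types are special. I do not prove Theorem A in positive characteristic.

Several tools have precedents. The algebra $C$ below comes from [MN], and the use of the Poincaré–Birkhoff–Witt (PBW) filtration to prove i-speciality from [Sh]. The example is in the spirit of Cohn [C], and §6 follows the pattern of PBW theorems for Koszul algebras [BG].

## 2. Coordinate systems

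A *system* is a unital $\mathbb Z_2$-graded Jordan algebra $S=Z\oplus N$, with product $\circ$ and anticommutative brackets $Z\times Z\to N$ and $Z\times N\to Z$. It must satisfy each of the following identities whenever the brackets in it are defined:
$$(a\circ b)\circ c-a\circ(b\circ c)=\tfrac14[b,[a,c]],\tag{2.1}$$
$$[a\circ b,c]=a\circ[b,c]+b\circ[a,c],\qquad [a\circ b,c]=[a,b\circ c]+[b,a\circ c].\tag{2.2}$$
With $\delta_{a,b}(c)=4a\circ(b\circ c)-4b\circ(a\circ c)$, it must also satisfy
$$\delta_{[z,w],n}+\delta_{[w,n],z}+\delta_{[n,z],w}=0\ \text{ on }N\qquad(z,w\in Z,\ n\in N).\tag{2.3}$$

Put $\mathsf u=e_{11}-e_{22}$, $\mathsf h=e_{12}+e_{21}$ and $\mathsf k=e_{12}-e_{21}$.

**Theorem [LLS].** *The $H_2$-algebras are exactly the algebras $J(S)=H_2(F)\otimes Z\oplus\mathsf k\otimes N$, where $S$ is a system and*
$$(a\otimes s)(b\otimes t)=\tfrac12(ab+ba)\otimes s\circ t+\tfrac14[a,b]\otimes[s,t].$$

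Our bracket is four times theirs. They assume $\sqrt{-1}\in F$, but the statement descends. Indeed, $Z$ is the space of elements associating with $H_2(F)$, and $\mathsf k\otimes N$ is the annihilator of $\mathsf u,\mathsf h$. Both are defined over $F$, and the product formula determines the operations over $F$.

An associative algebra with involution is a system, with $Z$ and $N$ its symmetric and skew parts, $a\circ b=\frac12(ab+ba)$ and $[a,b]=ab-ba$. For a subsystem $M$, the algebra $J(M)$ consists of the hermitian matrices over $M$. In any system we put $(z+n)^*=z-n$.

For $z\in Z$ and $m\in S$ define
$$z\cdot m=z\circ m+\tfrac12[z,m],\qquad m\cdot z=z\circ m-\tfrac12[z,m].$$
Then, for $z,w\in Z$, $n\in N$ and $m\in S$,
$$(z\cdot m)\cdot w=z\cdot(m\cdot w),\qquad 2n\circ(z\cdot m)=[n,z]\cdot m+2z\cdot(n\circ m).$$
In both formulas the terms with one bracket cancel by (2.2). The other terms cancel by (2.1), applied to the associators $(z,m,w)=-(m,w,z)-(w,z,m)$ and $(z,m,n)$ respectively.

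Thus $S$ is a bimodule over the tensor algebra $T(Z)$. We have $c\cdot1=1\cdot c$ and $(c\cdot m)^*=m^*\cdot c^*$, where $c^*$ is the reversal of $c$. Extend $[n,\,\cdot\,]$ to a derivation $\partial_n$ of $T(Z)$. Induction gives $(\partial_nc)\cdot1=n\cdot c-c\cdot n$ and
$$2n\circ(c\cdot m)=(\partial_nc)\cdot m+2c\cdot(n\circ m).\tag{2.4}$$
We also have
$$c\cdot m+m\cdot c=2(c\cdot1)\circ m.\tag{2.5}$$
For $m\in Z$ this follows from the bimodule law. For elements of $N$ it is (2.4) evaluated at $1$.

Let $\mathbb S$ be the free system on $X\subset Z$ and $Y\subset N$. Then $J(\mathbb S)$ is the free $H_2$-algebra, each free generator having three coordinates in $X$ and one in $Y$. Fix bases of $X$ and $Y$, whose elements are called *variables*. The letters $y,y',y_i$ denote vectors of $Y$.

The system $\mathbb S$ is multigraded, and $Z^+$ denotes the positive-degree part of $Z$. Induction on monomials gives
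$$\mathbb S=T(Z)\cdot1+T(Z)\cdot Y=1\cdot T(Z)+Y\cdot T(Z).\tag{2.6}$$
Let $\pi:\mathbb S\to F\langle X,Y\rangle$ be the canonical homomorphism. Our main task is to prove that $\pi$ is injective.

**Lemma 2.1.**

(a) *In any system, if $c\in T(Z)$ and $c\cdot1=0$, then $c\cdot S\subseteq N$.*

(b) *Let $\operatorname{char}F=0$. If $\pi$ is injective on the degree $p$ part of $Z$, then the degree $p$ part of $\ker\pi$ involves only variables from $Y$.*

*Proof.* The split null extension of $J(S)$ by its dual bimodule is an $H_2$-algebra $J(S')$ with $S\subseteq S'$. Put $t(a+\lambda)=\lambda(1)$. The form $t(ab)$ is associative and nondegenerate.

Since $\mathsf u^2=\mathsf h^2=1$, the functional $t$ kills every element annihilated by $\mathsf u$ or by $\mathsf h$. So it is supported on $1\otimes Z'$. Put $\tau(z+n)=t(1\otimes z)$. Then $\tau(a\circ b)$ is nondegenerate on $S'$, and
$$\tau((a\circ b)\circ c)=\tau(a\circ(b\circ c)),\qquad \tau([a,b]\circ c)=\tau(a\circ[b,c])$$
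whenever defined. The second rule comes from associativity of the form on $\mathsf u\otimes z$, $\mathsf h\otimes w$, $\mathsf k\otimes n$.

(a) For $z\in Z'$ we have $\tau((c\cdot m)\circ z)=\tau(m\circ(z\cdot c))=0$, because $z\cdot c=z\cdot(c\cdot1)=0$.

(b) By linearization it suffices to consider a multilinear $f\in N\cap\ker\pi$ involving a variable $x\in X$. Take a new variable $y\in Y$. The two rules rewrite $\tau(f\circ y)$ as $\tau(x\circ f')$, where $f'\in Z$ has degree $p$ and does not involve $x$.

The same rewriting is valid in $F\langle X,Y\rangle$ modulo commutators. Hence $x\pi(f')$ is a sum of commutators, which forces $\pi(f')=0$. So $f'=0$. Nondegeneracy of the form gives $f=0$. ∎

## 3. Filtrations, and proof of Theorem B

We have $\varepsilon(i+j)=(-1)^{ij}\varepsilon(i)\varepsilon(j)$ and $\varepsilon(k+2)=-\varepsilon(k)$. Hence, for an admissible filtration, $\operatorname{gr}A$ is supercommutative, with parity $k$ on $A_k/A_{k+1}$. Also, the skew elements of $A_0$ lie in $A_2$.

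The same formulas show that $*$ acts by $\varepsilon(k)$ on a Lie monomial of weight $k$ in $\hat A$. Such monomials supercommute modulo higher weight. So $(\hat A_k)$ is admissible, and therefore so is $(\sigma^{-1}(\hat A_k))$.

**Lemma 3.1.** *Let $M=Z\oplus N$ be a subsystem of $(A,*)$, and let $C$ be the associative subalgebra generated by $Z$. Then*
$$A_0=C,\qquad A_{-k}=M^k,\qquad A_k=\{a\in A_{k-1}:aM+Ma\subseteq A_{k-1}\}\qquad(k\ge1)$$
*is an admissible filtration.*

*Proof.* The space $M$ is a $C$-bimodule containing $C$. Also $[M,C]\subseteq C$, because $[N,Z]\subseteq Z$. Each $A_k$ is a $*$-stable $C$-bimodule. The inclusion $A_iA_j\subseteq A_{i+j}$ is immediate if $i\le0$ or $j\le0$, and otherwise follows by induction on $i+j$.

For $k\ge1$, the space $A_{-k}/A_{-k+1}$ is spanned by products $n_1\cdots n_k$ whose factors anticommute. So $*$ acts on it by $(-1)^k\varepsilon(k)=\varepsilon(-k)$.

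We claim that
$$na-(-1)^kan\in A_k\qquad(k\ge0,\ a\in A_k,\ n\in N).\tag{3.1}$$
This holds for $k=0$. For $k\geq1$ call the left side $b$, so that $b\in A_{k-1}$. By induction, modulo $A_{k-1}$,
$$n(an')\equiv(-1)^{k-1}an'n\equiv(-1)^kann'\qquad(n'\in N).$$
Thus $bn'\in A_{k-1}$. By induction again $n'b\in A_{k-1}$, so $b\in A_k$.

Now let $k\ge0$ and $a\in A_k$ with $a^*=-\varepsilon(k)a$. We must show that $a\in A_{k+1}$. The condition on $*$ at level $k-1$, applied to $an$, gives $na\equiv(-1)^{k-1}an$ modulo $A_k$. Together with (3.1), this gives $an,na\in A_k$, as required. ∎

*Proof of Theorem B.* (1) A special $H_2$-algebra lies in the symmetric part of its unital special universal envelope. That envelope contains the matrix units $e_{11},\ e_{11}\mathsf h,\ \mathsf he_{11},\ 1-e_{11}$. So it is $M_2(A)$ with a conjugate-transpose involution. The given algebra is therefore $J(M)$ for a subsystem $M\subseteq A$, and Lemma 3.1 applies. The converse is clear.

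(2) Regard $F\langle z,n\rangle$ as a system, with $z^*=z$ and $n^*=-n$. Let $f$ be the functional with $f(zn^2)=1$ and $f(n^2z)=-1$ that vanishes on all other words. It kills symmetric elements.

Consider the span of $z^2$, $z\circ n$, the cubic elements killed by $f$, and all words of length $\ge4$. This is an ideal of the system: any product or bracket of $z^2$ or $z\circ n$ with a generator is symmetric or contains $z$ at least twice.

The quotient $S$ has bases $1,z,n^2,[z,n]$ for $Z$ and $n,[z,n^2]$ for $N$. Thus $\dim J(S)=3\cdot4+2=14$. If $J(S)$ were special, then $S$ would embed in an associative algebra, as in (1). There $zn=-nz$ forces $[z,n^2]=0$, a contradiction. ∎

## 4. The associated graded algebra

From now on $\operatorname{char}F=0$, $A=F\langle X,Y\rangle$ and $M=\pi(\mathbb S)$. The algebra $C$ and the filtration $A_k$ are those of Lemma 3.1, and $C^+$ is the positive-degree part of $C$. Put
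$$G=\bigoplus_{k\ge0}G_k,\qquad G_k=A_{-k}/A_{-k+1},\qquad R=G_0,\qquad \partial_y=[y,\,\cdot\,].$$
By (2.6), $G$ is generated by $R$ and $Y$. It is a module over the exterior algebra $\Lambda=\Lambda(Y)$.

Let $\Gamma^i\subseteq Y^{\otimes i}$ be the space of symmetric tensors. The *Koszul complex* of a graded $\Lambda$-module $E$ has differential
$$d:E_j\otimes\Gamma^i\to E_{j+1}\otimes\Gamma^{i-1},\qquad e\otimes y^{\otimes i}\mapsto ey\otimes y^{\otimes(i-1)}.$$
Its homology at $E_j\otimes\Gamma^i$ is $\operatorname{Tor}_i^\Lambda(E,F)_{i+j}$. Call $E=\bigoplus_{j\ge0}E_j$ *linear* if this homology vanishes for all $j\ge1$. Equivalently, $E$ has a linear free resolution.

**Proposition 4.1.**

(a) *$G$ is linear.*

(b) *The cycles in $R\otimes\Gamma^2$ are spanned by the tensors $c\,\partial_yz\otimes y\otimes y$, where $c,z\in C$ and $z^*=z$.*

(c) *$M=\sigma^{-1}(\hat A_{-1})$.*

The proof occupies this section. Let $\mathfrak m$ be the positive-degree part of $R$, and put
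$$V=\mathfrak m/\mathfrak m^2=C^+/(A_1+(C^+)^2).$$
We shall determine $\operatorname{gr}_{\mathfrak m}G=\bigoplus_s\mathfrak m^sG/\mathfrak m^{s+1}G$.

### Step 1. Two operations on $V$

The commutator ideal $I=C[C,C]$ contains all skew elements of $C$ and lies in $A_2\cap(C^+)^2$. For $a,b\in C^+$, direct expansion gives
$$2(\partial_ya)y=[y^2,a]-\partial_y^2a\in C,\tag{4.1}$$
$$[\partial_ya,b]y+\partial_ya\,\partial_yb=[(\partial_ya)y,b]\in I,\tag{4.2}$$
$$\partial_y\partial_{y'}a=4(y\circ y')\circ a-4y'\circ(y\circ a).\tag{4.3}$$
From these formulas and the supercommutativity of $\operatorname{gr}A$ we obtain
$$y\,\partial_ya=0,\qquad\partial_ya\,\partial_yb=0\qquad\text{in }G,\tag{4.4}$$
$$\partial_y\partial_{y'}\partial_ya\equiv-2[y^2,a]y'\pmod{(C^+)^2},\tag{4.5}$$
$$\partial_y(\kappa y')=2\kappa yy'\quad\text{in }R\qquad(\kappa\in I).\tag{4.6}$$

Define operations on $V$ by
$$\beta_{y,y'}(a,b)=[a,b]yy',\qquad P_{y,y'}a=\tfrac12\partial_y\partial_{y'}a.$$
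They are well defined. The Leibniz rule handles arguments in $(C^+)^2$. For $b\in A_1$,
$$[a,b]yy'=[a,by]y'-b[a,y]y'.$$
The first term lies in $A_1$, and the class of the second is $-(by')[a,y]\in\mathfrak m^2$. The operator $P_{y,y'}$ preserves skew elements. For symmetric $a\in A_1$, the element $y\circ a$ is skew and lies in $C$, hence in $A_2$. So (4.3) gives $P_{y,y'}a\in A_1$.

By (4.2), (4.5) and (4.6), in $V$ we have
$$\beta_{y,y}=0,\qquad\beta_{y,y'}(\partial_ya,b)=0,\qquad P_{y,y'}\partial_ya=0.\tag{4.7}$$

We claim that *$V$ is generated under $\beta$ and $P$ by the elements $x$, $y^2$, $\partial_yx$, $\partial_y(y'^2)$.*

Let $W$ be the span of $(C^+)^2$, $X$, $[C,C]Y$, and all $y^2$ and $\partial_yC^+$. It is $*$-stable and contains $IM$, so it contains every $[z,w]\circ n$. The skew monomials of $M$ have the forms $y$, $[z,w]$ and $z\circ n$. The identities
$$[z\circ n,w]=z\circ[n,w]+n\circ[z,w],\qquad (z\circ n)\circ n'=z\circ(n\circ n')+\tfrac14[n,[z,n']]$$
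show successively that $W$ contains every $[n,z]$ and every $n\circ n'$. Thus $W=C^+$.

Therefore $V$ is spanned by the elements $x$, $y^2$ and $\partial_ya$. Expand $a$ using $W=C^+$ again, and apply (4.6). The claim follows by induction on degree.

### Step 2. A Lie superalgebra

Put $\mathfrak F_{-1}=Y$ and $\mathfrak F_0=V$. For $w\ge1$, let $\mathfrak F_w$ consist of the linear maps $f:\Lambda^w\to V$ with the following property: for each $\omega\in\Lambda^{w-1}$ there is $a\in C^+$ such that $f(y\omega)=\partial_ya$ for all $y$.

Give $\mathfrak F_w$ weight $w$ and parity $w$. For $f,g$ of nonnegative weight define
$$\{y,y'\}=2y\circ y',\qquad\{y',f\}(\omega y)=P_{y,y'}f(\omega),$$
$$\{f,g\}(yy'\omega_2\omega_1)=\beta_{y,y'}(f(\omega_1),g(\omega_2)).$$
By (4.7), the right sides of the last two formulas are alternating in their arguments. They have the required property by the definition of $P$ and by (4.6). This defines a super-anticommutative bracket $\mathfrak F_i\times\mathfrak F_j\to\mathfrak F_{i+j+2}$.

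We check the Jacobi identity according to the number of arguments from $Y$.

*None.* Since $[y_1y_2,c]\in C^+$, in $V$ we have
$$\beta_{y_3,y_4}(\beta_{y_1,y_2}(a,b),c)=[[a,b],c]\,y_1y_2y_3y_4 .$$
The cyclic sum over $a,b,c$ vanishes. Reordering the $\omega_i$ supplies the super signs.

*One.* We need $P_{y,y'}$ to be a derivation of $\beta_{y_1,y_2}$. Expand $\partial_y\partial_{y'}([a,b]y_1y_2)$, using
$$\partial_{y'}(y_1y_2)=2(y'\circ y_1)y_2-2y_1(y'\circ y_2).$$
Terms with one derivative on $y_1y_2$ lie in $A_1$. The term with both derivatives there has its class in $\mathfrak m^2$. The cross terms $\beta(\partial_ya,\partial_{y'}b)$ and $\beta(\partial_{y'}a,\partial_yb)$ cancel by (4.7). The remaining two terms give the derivation rule.

*Two.* By (4.5) and (4.6), $P_{y_2,y}P_{y_1,y}a=\beta_{y_1,y_2}(y^2,a)$. This says $\{y,\{y,f\}\}=\frac12\{\{y,y\},f\}$.

*Three.* This follows from $\partial_y(y^2)=0$.

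Let $L$ be the free Lie superalgebra on $Y,X,\dot X,\Gamma^2$, with weights $-1,0,1,1$ and with each bracket adding 2. Write $L=Y\oplus L^+$ and $\hat L=Y\oplus\hat L^+$, where $L^+$ and $\hat L^+$ are the parts of weight $\ge0$. Define a homomorphism $\psi:L\to\mathfrak F$ by
$$\psi(y)=y,\quad\psi(x)=x,\quad\psi(\dot x)(y)=\tfrac12\partial_yx,\quad\psi(y'\otimes y')(y)=\tfrac14\partial_y(y'^2).$$
By Step 1, the values of the maps in $\psi(L^+)$ span $V$.

### Step 3. A surjection onto $\operatorname{gr}_{\mathfrak m}G$

Let $\mathcal P$ be the quotient of the supercommutative algebra $\Lambda\otimes\operatorname{Sym}L^+$ by the relations $y\otimes\ell=0$, where $\ell$ is any Lie monomial having $y\otimes y\in\Gamma^2$ as one of its letters. It is graded by weight, with $\Lambda^j$ in weight $-j$.

Define $\Psi:\mathcal P_{\le0}\to\operatorname{gr}_{\mathfrak m}G$ by
$$\omega_0(\omega_1\ell_1)\cdots(\omega_s\ell_s)\longmapsto\omega_0\,\psi(\ell_1)(\omega_1)\cdots\psi(\ell_s)(\omega_s),$$
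where the length of $\omega_i$ is the weight of $\ell_i$ for $i\geq1$.

By (4.4), the right side is alternating in all the exterior letters together. It is also symmetric in the pairs $(\omega_i,\ell_i)$. It kills the relations: by alternation, the exterior letter $y$ can be taken as the argument of $\psi(y\otimes y)$, giving $\partial_y(y^2)=0$. So $\Psi$ is well defined. It is surjective by Step 2.

### Step 4. The module $\mathcal P$

Let $\Omega=\operatorname{coker}(d:\Lambda\otimes\Gamma^3\to\Lambda\otimes\Gamma^2)$, graded by exterior degree. The map $d$ induces $\Omega\to\Lambda\otimes Y$. Tensor powers of $\Lambda$-modules are taken over $\Lambda$.

We claim that *$\Omega^{\otimes m}$ is linear, and that $\Omega^{\otimes m}\to\Lambda\otimes Y^{\otimes m}$ is injective in degrees $\ge1$.*

Let $E$ be linear. Put $E'=E\otimes_\Lambda\Omega$ and $E''_j=\ker(E_{j+1}\otimes Y\to E_{j+2})$. By linearity, $E'_j\to E''_j$ is bijective for $j\ge1$ and surjective for $j=0$. Consider the exact sequence
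$$0\to E''\to E\otimes Y\to E_{\ge1}\to0.$$
For $j\ge1$, its long exact sequence places the Koszul homology at $E''_j$ between that at $(E_{\ge1})_{j+1}$ and that at $E_{j+1}\otimes Y$. Both vanish. Hence $E'$ is linear, and $E'_j$ embeds in $E_{j+1}\otimes Y$ for $j\ge1$. The claim follows by induction, starting from $E=\Lambda$.

The spaces $\operatorname{Sym}L^+$ and $\operatorname{Sym}\hat L^+$ are values of the same functor, at the superspaces $\Gamma^2$ and $\dot Y$. Let $W_m$ be the $m$-linear part of this functor. Then, with the usual sign rule,
$$\mathcal P=\bigoplus_m(W_m\otimes\Omega^{\otimes m})_{S_m},\qquad \Lambda\otimes\operatorname{Sym}\hat L^+=\bigoplus_m\big(W_m\otimes(\Lambda\otimes\dot Y)^{\otimes m}\big)_{S_m}.$$
The substitution $y\otimes y\mapsto y\otimes\dot y\in\Lambda\otimes\dot Y$ induces a homomorphism $\theta:\mathcal P\to\Lambda\otimes\operatorname{Sym}\hat L^+$.

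A Lie monomial with a letter from $\Gamma^2$ has weight $\ge1$. So for $m\geq1$, only degrees $\ge1$ of $\Omega^{\otimes m}$ occur in $\mathcal P_{\le0}$. The summand $m=0$ is free over $\Lambda$. Taking $S_m$-coinvariants is exact. We conclude:

* $\theta$ is injective on $\mathcal P_{\le0}$;
* the Koszul complex of $\mathcal P$ is exact at $\mathcal P_w\otimes\Gamma^i$ if $w<0$, and also if $w=0$ and $i\ge1$.

### Step 5. Injectivity of $\Psi$

By PBW, $\operatorname{gr}\hat A=\Lambda\otimes\operatorname{Sym}\hat L^+$ is the free Poisson superalgebra. Let $\mathfrak n$ be its ideal generated by $\hat L^+$.

Since $\hat A_{-1}$ is a subsystem, $\sigma(A_k)\subseteq\hat A_k$ for $k\le0$. This also holds for $k=1$: if $a\in A_1$, the weight 0 class of $\sigma(a)$ is killed by the infinite-dimensional space $Y$, so it is zero. Thus $\sigma$ induces a homomorphism $G\to\operatorname{gr}\hat A$. It sends $\mathfrak m$ into $\mathfrak n$, and so induces
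$$\Theta:\operatorname{gr}_{\mathfrak m}G\to\Lambda\otimes\operatorname{Sym}\hat L^+.$$

For $a\in C^+$, let $a_0,a_1\in\mathfrak n$ be the classes of the even and odd parts of $\sigma(a)$, in weights 0 and 1. Then
$$(\partial_ya)_0=2ya_1,\qquad(\partial_ya)_1=\{y,a_0\},\qquad(y^2)_1=2y\dot y,$$
$$([a,b]yy')_0=yy'(\{a_0,b_0\}+2a_1b_1).$$
Modulo $\mathfrak n^2$, the operations $P$ and $\beta$ therefore become
$$P_{y,y'}(\omega\ell)=\omega y\{y',\ell\},\qquad\beta_{y,y'}(\omega_1\ell_1,\omega_2\ell_2)=yy'\omega_2\omega_1\{\ell_1,\ell_2\}.$$
These are the formulas of Step 2. The maps $\Theta\Psi$ and $\theta$ agree on $x$, $\{y,y\}$, $y\otimes\dot x$ and $y\otimes(y'\otimes y')$. These elements generate the weight 0 part of $\Lambda\otimes L^+$ under the two operations. Hence $\Theta\Psi=\theta$.

It follows that $\Psi$ is bijective and $\Theta$ is injective.

*Proof of Proposition 4.1.* The $\mathfrak m$-adic filtration is finite in each total degree, so (a) follows from Step 4.

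The cycles in $\mathcal P_0\otimes\Gamma^2$ are spanned by tensors $yt\otimes y\otimes y$, with $t$ a monomial of weight 1. Some Lie factor of $t$ has positive weight. Taking $y$ as one of its arguments gives $\Psi(yt)=c\,\partial_ya$, with $c$ and $a$ independent of $y$. We may take $a$ symmetric, because $\partial_yI\subseteq I$. By (4.4) these cycles lift to cycles of the same form in $R\otimes\Gamma^2$. This proves (b).

Finally, $G\to\operatorname{gr}\hat A$ is injective because $\Theta$ is. Since $A=\bigcup_kA_{-k}$, this gives (c). ∎

## 5. A kernel element of least degree

Suppose that $\mathcal N=\ker\pi$ is nonzero, and let $p$ be its least degree. We identify elements of $\mathbb S=Z\oplus N$ of degree $<p$ with their images in $A$. An identity of degree $<p$ that holds in $A$ also holds in $\mathbb S$, together with all its substitution instances.

There are two cases.

* **Case I:** $\mathcal N_p\cap Z\ne0$. Put $\tilde S=\mathbb S/(\mathbb S_{>p}+\mathcal N_p\cap N)$.
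* **Case II:** $\mathcal N_p\subseteq N$. Put $\tilde S=\mathbb S/\mathbb S_{>p}$. By Lemma 2.1(b), $\mathcal N_p$ involves only variables from $Y$.

In both cases the image $\tilde{\mathcal N}$ of $\mathcal N$ in $\tilde S$ is nonzero. We shall reach a contradiction by embedding $\tilde S$ in an associative algebra. The first two lemmas are needed for Case II.

**Lemma 5.1.** *Let $D=[\pi Z,\pi Z]+[\pi N,\pi N]\subseteq A$. Suppose $c\in C$ is skew and multilinear, and involves the variable $v\in Y$. Then $c\in z\circ v+D$ for some $z\in\pi Z$ not involving $v$.*

*Proof.* The skew part of a commutator in $C$ lies in $D$. So, modulo $D$, we may cyclically permute the factors in each product of elements of $\pi Z$ before taking skew parts. Hence $c$ is congruent to a sum of terms $a\circ b$ with these properties:

* $b$ is a system monomial involving $v$;
* $a\in A_1$ does not involve $v$;
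* one of $a,b$ is symmetric and the other is skew.

At this first stage $a$ is the skew one. If $b\ne v$, write $b=b'\circ g$ or $b=\pm[b',g]$, with $v$ in $b'$. Then use
$$a\circ(b'\circ g)=(a\circ g)\circ b'-\tfrac14[g,[a,b']],$$
$$a\circ[b',g]=[a\circ b',g]-[a,g]\circ b'.$$
The terms $[g,[a,b']]$ and $[a\circ b',g]$ lie in $D$.

The new coefficients $a\circ g$ and $[a,g]$ lie in $A_1$. This is clear if $g$ is symmetric. If $g$ and $a$ are both skew, use $a\in A_2$. If $g$ is skew and $a$ is symmetric, only the first formula occurs, and $a\circ g$ is a skew element of $C$. Induction on the length of $b$ finishes the proof. ∎

**Lemma 5.2.** *Let $c=-c^*\in T(Z^+)$ be multilinear in $p-1$ variables from $Y$, one of which is $v$. Suppose $c\cdot1=z\circ v$, where $z\in Z$ does not involve $v$. Then in $\mathbb S$,*
$$c\cdot v-v\cdot c=\tfrac12[z,v^2].$$

*Proof.* Write $c$ as a sum of terms $z_1\cdots z_s-z_s\cdots z_1$ with $s\ge2$. Each $z_i$ has degree $\ge2$, since it involves only $Y$.

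In each term, replace one factor not involving $v$ by a variable $x\in X$. The resulting element $\bar c$ has degree $\le p-2$. By Lemma 5.1 we have $\bar c\cdot1=\bar z\circ v+\sum[\bar a_i,\bar b_i]$ in $A$, with the sum in $D$. The identity
$$\bar c\cdot v-v\cdot\bar c=\tfrac12[\bar z,v^2]+\sum\delta_{\bar a_i,\bar b_i}(v)$$
holds in $A$ and has degree $<p$. So it holds in $\mathbb S$. Substituting back and summing gives
$$c\cdot1=z'\circ v+\sum[a_i,b_i]\ \text{ in }A,\qquad c\cdot v-v\cdot c=\tfrac12[z',v^2]+\sum\delta_{a_i,b_i}(v)\ \text{ in }\mathbb S .$$
Here $(z-z')v$ is a sum of commutators. Hence $z=z'$ and $\sum[a_i,b_i]=0$.

It remains to show that $\sum\delta_{a_i,b_i}$ vanishes on $N$. We may assume that $v$ occurs in each $a_i$. Shorten the $b_i$ using (2.3) and the Jordan identity $\delta_{a,b\circ e}=\delta_{a\circ b,e}+\delta_{a\circ e,b}$. This rewrites the sum as $\sum_{g\ne v}\delta_{a_g,g}$, where $g$ runs over variables. Commutators obey the same rules, so $\sum_{g\ne v}[a_g,g]=0$ in $A$.

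The multilinear commutators $[w,g]$, with $w$ a word containing $v$, are linearly independent. Indeed, in a relation choose a term with $v$ as far left in $w$ as possible; the word $wg$ cannot cancel. So every $a_g$ is zero in $A$, and hence in $\mathbb S$. ∎

**Lemma 5.3.** *If $c\in T(Z^+)$ is homogeneous of degree $<p$ and $c\cdot1=0$, then $c\cdot\tilde S=\tilde S\cdot c=0$.*

*Proof.* By (2.5) and (2.6), it suffices to show that $c\cdot y=0$ in $\tilde S$. This element lies in $\mathcal N$, so we may assume $\deg c=p-1$. By Lemma 2.1(a) it lies in $N$. This settles Case I.

In Case II we may assume that $c$ is multilinear in variables from $Y$, that $y$ is a new variable, and that $c^*=\pm c$. By (2.5), $c\cdot y=-y\cdot c$. If $c^*=c$, skewness of $c\cdot y$ gives $c\cdot y=y\cdot c$, and we are done.

If $c^*=-c$, Lemma 5.2 with $z=0$ shows that $c\cdot v=0$ for every variable $v$ of $c$. So $c\cdot y$ is alternating in all its variables. But every system monomial of degree $\ge2$ in $Y$ contains a product $y_i\circ y_j$ of two variables, so its alternation vanishes. Thus $c\cdot y=0$. ∎

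Let $\tilde C$ be the image of $\pi^{-1}(C)$ in $\tilde S$. By Lemma 5.3, $\tilde C$ is an associative algebra and $\tilde S$ is a $\tilde C$-bimodule. Elements of degree $p$ act by multiplying scalars and killing all elements of positive degree.

In degrees $<p$ the algebra $\tilde C$ agrees with $C$. The maps $\partial_yc=y\cdot c-c\cdot y$ are derivations of $\tilde C$, and (2.4) and (2.5) hold for $c\in\tilde C$.

Put
$$\mathcal R_1=\ker(C\otimes Y\to G_1),\qquad\mathcal R_2=(\mathcal R_1\otimes Y)\cap(C\otimes\Gamma^2).$$

**Lemma 5.4.** *Let $\sum c_{ij}\otimes y_i\otimes y_j\in\mathcal R_2$ have degree $\le p$, where the $y_i$ are distinct variables. Put $c_j=\sum_ic_{ij}y_i\in C$. Then*
$$o:=\sum c_{ij}\cdot(y_i\circ y_j)-\sum c_j\cdot y_j$$
*is zero in $\tilde S$.*

*Proof.* Clearly $o\in\tilde{\mathcal N}$, so we may assume the degree is $p$. By Proposition 4.1(b), $\mathcal R_2$ is spanned by tensors of three types:

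1. $c\,\partial_yz\otimes y\otimes y$, with $c,z\in C$ and $z$ symmetric;
2. $\kappa\otimes y\otimes y$, with $\kappa\in C$ skew;
3. $z\otimes y\otimes y$, with $z\in A_1$ symmetric.

*Case I.* Here $o$ equals its symmetric part. For $z\in\tilde C$ symmetric and $\kappa\in\tilde C$ skew, (2.5) shows that the symmetric part of $(z+\kappa)\cdot y$ is $\frac12[z,y]+\kappa\circ y$.

If all $c_{ij}$ are symmetric, this gives
$$o=\sum\Big(c_{ij}\circ(y_i\circ y_j)-(c_{ij}\circ y_i)\circ y_j-\tfrac14[[c_{ij},y_i],y_j]\Big).$$
This vanishes by (2.1), because $c_{ij}=c_{ji}$.

It remains to treat type 2. There
$$o=\tfrac12[\kappa,y^2]-\tfrac12[\kappa\circ y,y]+\tfrac12\,y\circ\partial_y\kappa .$$
By (2.2), $[\kappa\circ y,y]=\frac12[\kappa,y^2]$. Formula (2.4) with $n=m=y$, together with its image under $*$, gives
$$2y\circ\partial_y\kappa=2[y^2,\kappa]-2y\circ\partial_y\kappa.$$
So $y\circ\partial_y\kappa=-\frac12[\kappa,y^2]$, and $o=0$.

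*Case II.* We need only consider tensors involving $Y$ alone. Tensors of types 1 and 2 are sums of tensors obtained from ones of smaller degree by substituting an element of $Z$ of degree $\ge2$ for a variable $x$. For type 2, write $\kappa$ as a sum of terms $z_1\cdots z_s-z_s\cdots z_1$ to see this. Since $o$ commutes with substitution, it vanishes on these types.

For type 3, note that $z\in C$ lies in $A_1$ exactly when $zv\in C$ for a variable $v\in Y$ not occurring in $z$. This condition is preserved by linearization. So we may assume that $z$ is multilinear and that $y=v$ is a new variable.

Put $\kappa=z\circ v\in C$, so that $zv=\kappa+\frac12[z,v]$. Here $o$ equals its skew part:
$$o=\tfrac12[z,v^2]-\tfrac12[z,v]\circ v-\tfrac12(\kappa\cdot v-v\cdot\kappa).$$
This vanishes by (2.2) and Lemma 5.2. ∎

## 6. Proof of Theorem A

Let $B=\tilde C\otimes T(Y)$ be the associative algebra with $yc=cy+\partial_yc$. It is graded by total degree and filtered by $B_k=\tilde C\otimes T^{\le k}(Y)$. In this section $Y^i$ means $Y^{\otimes i}$.

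The map
$$\mu:B_1\to\tilde S,\qquad c+\sum c_iy_i\mapsto c+\sum c_i\cdot y_i,$$
is a surjective bimodule homomorphism. Let $Q=\ker\mu$. In degrees $\le p$, taking leading terms identifies $Q$ with $\mathcal R_1$.

Put $\rho(y)=y\otimes y-y\circ y\in B_2$, and let $\varrho$ be the span of these elements. We need four facts.

**(i)** $[\rho(y),c]\in Q$ for $c\in\tilde C$.

The elements $c$ with this property form a subalgebra containing $\tilde{\mathcal N}$. For $z\in Z$, (2.2) gives $\mu([\rho(y),z])=2y\circ[y,z]-[y^2,z]=0$.

**(ii)** $yr+ry\in\tilde C\varrho+Q$ for $r\in Q$.

Write $r=c+\sum c_iy_i$. Modulo $\tilde C\varrho$,
$$yr+ry\equiv\partial_yc+2cy+\sum\big((\partial_yc_i)y_i+2c_i(y\circ y_i)\big).$$
By (2.4), $\mu$ sends the right side to $2y\circ\mu(r)=0$.

**(iii)** $y\rho(y)=\rho(y)y$, because $[y,y\circ y]=0$ by (2.2).

**(iv)** If $r_j\in Q$, and $\sum r_jy_j$ has degree $\le p$ and leading term in $\mathcal R_2$, then $\sum r_jy_j\in\tilde C\varrho+Q$. This is Lemma 5.4.

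The ideal $\mathcal J$ generated by $Q$ and $\varrho$ is the union of the spaces
$$\mathcal J_k=\sum_{i+j\le k-1}B_iQB_j+\sum_{i+j\le k-2}B_i\varrho B_j ,$$
and $\mathcal J_1=Q$.

**Claim.** *In degrees $\le p$ we have $\mathcal J_k\cap B_{k-1}=\mathcal J_{k-1}$ for every $k\ge2$.*

*Proof.* Put $U_k=\sum_{i+j=k-2}\tilde C\,Y^i\varrho\,Y^j$. By (i) and (ii),
$$\mathcal J_k=\mathcal J_{k-1}+QY^{k-1}+U_k .$$
Suppose $f=\sum r_\alpha w_\alpha+u$ lies in $B_{k-1}$, where $r_\alpha\in Q$, $w_\alpha\in Y^{k-1}$ and $u\in U_k$. We show that $f\in\mathcal J_{k-1}$.

By Proposition 4.1(a), the module $C\oplus G_1\oplus G_2\oplus\cdots$ is linear; replacing $R$ by $C$ changes no homology with $j\geq 1$. Its minimal resolution therefore begins with the exact sequence
$$\mathcal R_2\otimes\Lambda\to\mathcal R_1\otimes\Lambda\to C\otimes\Lambda .$$
The image of $\sum r_\alpha\otimes w_\alpha$ in $C\otimes\Lambda^k$ is zero. Hence, inside $\mathcal R_1\otimes Y^{k-1}$,
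$$\sum r_\alpha\otimes w_\alpha\ \in\ \mathcal R_2\otimes Y^{k-2}+\sum_{i+j=k-3}\mathcal R_1\otimes Y^i\otimes\Gamma^2\otimes Y^j .$$
The first summand contributes an element of $U_k+\mathcal J_{k-1}$, by (iv). So does the second, on replacing $y\otimes y$ by $\rho(y)+y\circ y$. We may therefore assume $f\in U_k$.

The exterior algebra is Koszul, with $\operatorname{Tor}^\Lambda_3(F,F)=\Gamma^3$. So the kernel of
$$\bigoplus_{i+j=k-2}Y^i\otimes\Gamma^2\otimes Y^j\to Y^k$$
is spanned by differences between two placements of $\Gamma^2$ in tensors of the forms $\cdots yyy\cdots$ and $\cdots yy\,w\,y'y'\cdots$. The first kind lifts to zero in $B$, by (iii). The second kind lifts into $\mathcal J_{k-2}$, since
$$\rho(y)\,w\,y'y'-yy\,w\,\rho(y')=\rho(y)\,w\,(y'\circ y')-(y\circ y)\,w\,\rho(y').$$
Thus $f\in\mathcal J_{k-1}$. ∎

By the Claim, $\mathcal J\cap B_1=Q$ in degrees $\le p$. Let $\bar B$ be the quotient of $B/\mathcal J$ by its part of degree $>p$. Then $\tilde S=B_1/Q$ embeds in $\bar B$ as a $\tilde C$-bimodule. In particular, the embedding preserves all system operations having an argument in $Z$.

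For $n\in N$ and $m\in\tilde S$, put
$$\Delta(n,m)=nm+mn-2n\circ m\in\bar B,$$
where $\circ$ is computed in $\tilde S$. By (2.4), $\Delta(n,z\cdot m)=z\Delta(n,m)$. Also $\Delta(n,1)=0$, and $\Delta(Y,Y)=0$ because $\varrho\subseteq\mathcal J$. By (2.6), $\Delta(Y,\tilde S)=0$. Symmetry gives $\Delta(N,Y)=0$, and (2.6) then gives $\Delta=0$.

So the embedding preserves all operations. Since $A$ is the free associative algebra on $X\oplus Y$, the composite $\mathbb S\to\tilde S\hookrightarrow\bar B$ factors through $\pi$. Hence $\tilde{\mathcal N}=0$, a contradiction.

Therefore $\pi$ is injective. By Proposition 4.1(c), it identifies $\mathbb S$ with $\sigma^{-1}(\hat A_{-1})$. Every $H_2$-algebra is a quotient of $J(\mathbb S)$ for sufficiently large $X$ and $Y$. Conversely, a nonzero quotient of an $H_2$-algebra is an $H_2$-algebra, since $H_2(F)$ is simple. This proves Theorem A. ∎

## 7. A consequence

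**Corollary.** *Let $J$ be a unital Jordan algebra over a field of characteristic 0. Then $J$ is i-special in each of the following cases.*

1. *$J$ contains, with the same identity, the Jordan algebra of a nondegenerate symmetric bilinear form on a space of dimension at least 2.*
2. *$1=e_1+e_2$ for orthogonal idempotents that are connected, meaning that the Peirce space $J_{12}$ contains an invertible element.*

*Proof.* (1) After extending scalars, the form has two orthonormal vectors. So $J$ embeds in an $H_2$-algebra.

(2) Let $h\in J_{12}$ be invertible, and write $h^2=a_1+a_2$ with $a_i\in J_{ii}$. Consider the isotope of $J$ by $e_1+a_2^{-1}$. Its identity is the sum of the orthogonal idempotents $e_1$ and $a_2$. The element $h$ lies in their off-diagonal Peirce space and squares to this identity. So the isotope is an $H_2$-algebra.

The algebra $J$ is in turn an isotope of that algebra. Homotopes of special algebras are special, so homotopes of their quotients are i-special. ∎
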